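\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newtheorem*{notation}{Notation}

\newcommand{\R}{{\mathbf R}}
\newcommand{\ii}{{\mathbf i}}
\newcommand{\ep}{\varepsilon}

\begin{document}

\title[Failure of Strichartz estimates]
{A short proof of the failure of Strichartz estimates for homogeneous
repulsive potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Goldberg, Vega and Visciglia showed that global Strichartz estimates fail
for nonnegative potentials on $\R^n$, $n\ge2$, which are homogeneous of
order $-\sigma$, $0\le\sigma<2$, and have a nondegenerate zero on the unit
sphere. We give a short proof of their theorem, based on an elementary
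stationary inequality, one rescaling and a Gaussian.
\end{abstract}

\maketitle

\section{Introduction}

Consider the Cauchy problem
\begin{equation}\label{CP}
\begin{cases}
\ii\partial_t u-\Delta u+V(x)u=0, & (t,x)\in\R\times\R^n,\\
u(0,x)=f(x).
\end{cases}
\end{equation}
For $V=0$, the dispersion of its solutions is measured by the Strichartz
estimates
\begin{equation}\label{strichartz}
\|u\|_{L^p(\R;L^q(\R^n))}\le C\|f\|_{L^2(\R^n)},
\end{equation}
which hold (see \cite{KT}) whenever
\begin{equation}\label{gap}
\frac2p+\frac nq=\frac n2,\qquad 2\le p\le\infty,\qquad (n,p)\ne(2,2).
\end{equation}

Under suitable spectral or positivity conditions, these estimates persist
for potentials that decay at least as fast as $|x|^{-2}$, see \cite{RS},
\cite{BPST}. They also hold for a class of strictly positive repulsive
potentials with slower decay, see \cite{M}, \cite{T}. On the other hand,
Goldberg, Vega and Visciglia \cite{GVV} discovered that they can fail when
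a slowly decaying repulsive potential vanishes along a ray. Magnetic
analogues were later found in \cite{FG} and \cite{AFG}.

The purpose of this note is to give a simpler proof of the theorem of
\cite{GVV}. We keep the terminology of that paper.

\begin{definition}
Let $V(rx)=r^{-\sigma}V(x)$ for all $r>0$ and $x\neq0$, that is, let $V$ be
homogeneous of order $-\sigma$. We call $V$ of \emph{generalized Morse
type} if $V|_{{\mathbf S}^{n-1}}$ attains its minimum at some point where
its Hessian is nondegenerate.
\end{definition}

By the solution of \eqref{CP} we mean $u(t)=e^{\ii tH}f$, where $H$ is a
self-adjoint extension of $-\Delta+V$ from
$C_c^\infty(\R^n\setminus\{0\})$. The usual choice is the form sum, but any
extension will do. The following is \cite[Theorem 1.1]{GVV}, with the
regularity assumption lowered from $C^3$ to $C^2$.

\begin{thm}\label{main}
Let $n\ge2$ and $0\le\sigma<2$. Let $V\in C^2(\R^n\setminus\{0\})$ be
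homogeneous of order $-\sigma$ and of generalized Morse type, with
$\min_{{\mathbf S}^{n-1}}V=0$. If $(p,q)$ satisfies \eqref{gap} and
$p\ne\infty$, then there is no constant $C$ for which \eqref{strichartz}
holds for all solutions of \eqref{CP} with $f\in L^2(\R^n)$.
\end{thm}

The only earlier proof we know is the original one, whose scheme is also
followed in \cite{FG}. It constructs a time-dependent approximate solution
whose width and frequency vary along the ray, truncates it twice, and
estimates the resulting errors one by one in $L^{p'}_tL^{q'}_x$. A choice
of two auxiliary exponents then contradicts an inhomogeneous estimate.
Finally, \eqref{strichartz} is reached through a $TT^*$ argument and the
Christ--Kiselev lemma if $p>2$, and through interpolation if $p=2$.

Here we remove the time variable first. The estimate \eqref{strichartz}
implies a stationary inequality whose constant is unchanged by translations
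and dilations. This inequality passes to the limit when we move to infinity
along the ray, and in the limit $V$ is replaced by a quadratic form in
$n-1$ variables. We choose a test function only after this limit, when the
variables separate exactly. Thus there are no error terms to estimate and
no exponents to balance, and the endpoint $p=2$ needs no separate argument.

The ingredients have precedents. The transverse harmonic oscillator, its
length scale, and the idea of stretching one of its eigenfunctions along
the ray all come from \cite{GVV}. The limit \eqref{limit} is the usual
harmonic approximation of semiclassical analysis, see \cite{Si}.
Eigenfunctions, stationary quasimodes and rescaled standing waves were used
against Strichartz estimates in \cite{BGT}, \cite{D} and \cite{DPV},
respectively. Lemma \ref{stationary} is an elementary form of the known
principle that Strichartz estimates give $L^q$ bounds for quasimodes, see
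\cite{KTZ}, \cite{BDK}. Our contribution is to take the limit in the
stationary inequality before testing it. No result from these papers is
used in the proof.

\begin{remark}
The proof uses $V$ only through the limit \eqref{limit}. This limit is
unchanged if $V$ is modified on a bounded set, or by a real term of size
$o(|x|^{-1-\sigma/2})$ at infinity. In particular, as observed in
\cite{GVV}, homogeneity is needed only for large $|x|$.
\end{remark}

\begin{remark}
It suffices that the Hessian at the minimum have rank $k\ge1$. In that case
one takes $y\in\R^k$ and $z\in\R^{n-k}$ below, and writes $\Delta_z\phi$
for $\phi''$. The exponent in \eqref{exponent} becomes
$\frac2p-(n-k)(\frac12-\frac1q)=\frac{2k}{np}$, which is still positive.
\end{remark}

\begin{notation}
We write $x=(y,z)\in\R^{n-1}\times\R$. The symbol $\|\cdot\|_q$ denotes the
$L^q$ norm of a function in all of its space variables, and $L^p_TL^q_x$
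stands for $L^p((0,T);L^q(\R^n))$.
\end{notation}

Section \ref{preliminary} identifies the limiting operator. Section
\ref{sectionthm} contains the stationary inequality and the proof of
Theorem \ref{main}.

\section{Preliminary Computations}\label{preliminary}

Let $V$ be as in Theorem \ref{main}, and let $\omega\in{\mathbf S}^{n-1}$
be a nondegenerate minimum point. Since $V\ge0$ and $V(r\omega)=0$, we have
$\nabla V(r\omega)=0$ for all $r>0$. It follows that
$D^2V(\omega)\omega=0$, and that the restriction of $D^2V(\omega)$ to
$\omega^\perp$ is the Hessian of $V|_{{\mathbf S}^{n-1}}$ at $\omega$.
After a rotation we may therefore assume that
$$
\frac12\,x\cdot D^2V(\omega)x=Q(y):=\sum_{j=1}^{n-1}b_j^2y_j^2,
\qquad b_j>0.
$$

For $R>1$ set
$$
\ell=R^{(2+\sigma)/4},\qquad \ep=\ell/R,\qquad
V_R(x)=\ell^2V(R\omega+\ell x).
$$
Then $\ell^2R^{-\sigma}=\ep^{-2}$, and $\ep\to0$ as $R\to\infty$ because
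$\sigma<2$. By homogeneity and Taylor's formula,
\begin{equation}\label{limit}
V_R(x)=\ep^{-2}V(\omega+\ep x)\longrightarrow Q(y)
\quad\hbox{as }R\to\infty,
\end{equation}
uniformly on compact subsets of $\R^n$.

The Gaussian $v(y)=\exp(-\frac12\sum_j b_jy_j^2)$ satisfies
$(-\Delta_y+Q)v=\lambda v$ with $\lambda=\sum_jb_j$. Fix a nonzero
$\phi\in C_c^\infty(\R)$. For $L>0$, the Schwartz function
$g_L(y,z)=v(y)\phi(z/L)$ then satisfies
\begin{equation}\label{gL}
(-\Delta+Q-\lambda)g_L=-L^{-2}\,v(y)\,\phi''(z/L).
\end{equation}

\section{Proof of Theorem \ref{main}}\label{sectionthm}

\begin{lem}\label{stationary}
Let $H$ be self-adjoint on $L^2(\R^n)$, and let $T>0$, $1\le p<\infty$,
$1\le q\le\infty$. Suppose that
$\|e^{\ii tH}f\|_{L^p_TL^q_x}\le C\|f\|_2$ for all $f\in L^2(\R^n)$.
Then, with the same constant,
\begin{equation}\label{stat}
T^{1/p}\|f\|_q\le C\big(\|f\|_2+T\|(H-\mu)f\|_2\big)
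\end{equation}
for all $f$ in the domain of $H$ and all $\mu\in\R$.
\end{lem}

\noindent{\bf Proof.}
Put $h=(H-\mu)f$. By the fundamental theorem of calculus in $L^2$,
$$
f=e^{\ii t(H-\mu)}f-\ii\int_0^te^{\ii s(H-\mu)}h\,ds.
$$
Since $\mu$ contributes only factors of modulus one, the inequalities of
Minkowski and H\"older give, for $0<t<T$,
$$
\|f\|_q\le\|e^{\ii tH}f\|_q+\int_0^T\|e^{\ii sH}h\|_q\,ds
\le\|e^{\ii tH}f\|_q+CT^{1-1/p}\|h\|_2.
$$
Taking the $L^p(0,T)$ norm in $t$ yields \eqref{stat}.
\hfill$\Box$

\vspace{0.3cm}

\noindent{\bf Proof of Theorem \ref{main}.}
Suppose that \eqref{strichartz} holds for a pair $(p,q)$ satisfying
\eqref{gap}, with $p<\infty$. Then \eqref{stat} holds for every $T>0$, with
$C$ independent of $T$. Given $g\in C_c^\infty(\R^n)$, let
$$
f_R(x)=\ell^{-n/2}\,g\Big(\frac{x-R\omega}{\ell}\Big).
$$
For large $R$ the support $R(\omega+\ep\operatorname{supp}g)$ of $f_R$
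misses the origin, so $f_R$ lies in the domain of $H$. A change of
variables and \eqref{gap} give
\begin{gather*}
\|f_R\|_2=\|g\|_2,\qquad \|f_R\|_q=\ell^{-2/p}\|g\|_q,\\
\|(H-\lambda\ell^{-2})f_R\|_2=\ell^{-2}\|(-\Delta+V_R-\lambda)g\|_2.
\end{gather*}
Apply \eqref{stat} to $f_R$, with $\mu=\lambda\ell^{-2}$ and with $\ell^2T$
in place of $T$. All powers of $\ell$ cancel, leaving
$$
T^{1/p}\|g\|_q\le C\big(\|g\|_2+T\|(-\Delta+V_R-\lambda)g\|_2\big).
$$
Now let $R\to\infty$, keeping $g$ and $T$ fixed. Since $g$ has compact
support, \eqref{limit} gives
\begin{equation}\label{model}
T^{1/p}\|g\|_q\le C\big(\|g\|_2+T\|(-\Delta+Q-\lambda)g\|_2\big).
\end{equation}
Both sides are continuous on the Schwartz space, in which
$C_c^\infty(\R^n)$ is dense. Hence \eqref{model} holds for every Schwartz
function $g$ and every $T>0$.

Take $g=g_L$ and $T=L^2$. By \eqref{gL}, the inequality \eqref{model} reads
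$$
L^{\frac2p+\frac1q}\,\|v\|_q\|\phi\|_q
\le CL^{\frac12}\,\|v\|_2\big(\|\phi\|_2+\|\phi''\|_2\big).
$$
This is false for large $L$, because by \eqref{gap}
\begin{equation}\label{exponent}
\frac2p+\frac1q-\frac12=\frac{2(n-1)}{np}>0.
\end{equation}
The theorem follows.
\hfill$\Box$

\end{document}
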